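\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title[Extremal spectral properties of minimal tori]{Extremal spectral
properties of minimal tori and the second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem*{Theorem}{Theorem}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\begin{document}
\begin{abstract}
We find all numbers $j$ such that the two-dimensional torus carries
an extremal metric for the $j$-th eigenvalue of the Laplace-Beltrami
operator. The only exception is $j=2.$ The main step is to prove that
a minimal torus in a unit sphere of any dimension cannot have exactly
two eigenvalues below $2.$ This answers a question left open by Penskoi
in his study of Lawson tau-surfaces.
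\end{abstract}
\maketitle

\section*{Introduction}

Let $g$ be a smooth Riemannian metric on a closed surface $M.$ We write
$$
0=\lambda_0(M,g)<\lambda_1(M,g)\leqslant\lambda_2(M,g)\leqslant\dots
$$
for the eigenvalues of its Laplace-Beltrami operator $\Delta,$ and put
$$
\Lambda_j(M,g)=\lambda_j(M,g)\Area(M,g),\qquad
N(\lambda)=\#\{i\geqslant0\,|\,\lambda_i<\lambda\}.
$$
Along an analytic family of metrics the scale invariant functional
$\Lambda_j$ has one-sided derivatives~\cite{Berger}. They are used in the
following notion, which goes back to Nadirashvili~\cite{Nadirashvili}
and to El~Soufi and Ilias~\cite{ElSoufi-Ilias1,ElSoufi-Ilias2}.

\begin{Definition}
A metric $g$ is extremal for $\Lambda_j$ if
$$
\frac{d}{dt}\Lambda_j(M,g_t)\Big|_{t=0+}\leqslant0\leqslant
\frac{d}{dt}\Lambda_j(M,g_t)\Big|_{t=0-}
$$
for all analytic families $g_t$ with $g_0=g.$ It is critical for
$\Lambda_j$ if the product of these two derivatives is always
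non-positive.
\end{Definition}

Every extremal metric is critical. A minimal immersion into a unit sphere
induces an extremal metric for $\Lambda_j$ with $j=N(2).$ On the torus
this number has been computed for several families, including the
following ones.

\begin{itemize}
\item El~Soufi and Ilias~\cite{ElSoufi-Ilias1} showed in 2000 that $j=1$
occurs only for the square (Clifford) and the equilateral flat metrics.
\item Lapointe~\cite{Lapointe} treated in 2008 the bipolar surfaces
$\tilde\tau_{r,k}$ of Lawson tau-surfaces and obtained even values of $j.$
\item Penskoi~\cite{Penskoi1} used the Lam\'e equation to prove that
$$
j=2\left[\frac{\sqrt{m^2+k^2}}{2}\right]+m+k-1
$$
for the Lawson tori and Klein bottles $\tau_{m,k}.$ For the tori this
number is odd.
\item Otsuki tori, their bipolar surfaces and generalized Lawson tori
were studied by Penskoi and Karpukhin
in~\cite{Penskoi2,Karpukhin1,Penskoi3}. Li~\cite{Li} computed $j$
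for helicoidal minimal tori in $\mathbb{S}^3$ in 2026.
\end{itemize}

After stating his main theorem, Penskoi~\cite{Penskoi1} pointed out that
extremal metrics were not known for all $j,$ and in particular that none
was known for $\Lambda_2(\mathbb{T}^2,g).$ The closest result on this
functional is due to Pigazzini~\cite{Pigazzini}, see also
Kang~\cite{Kang}. He proved in 2026 that its supremum is
$\frac{8\pi^2}{\sqrt3}+8\pi,$ as conjectured in~\cite{KLO}, and is not
attained by a smooth metric. This excludes global maxima, but not local
maxima or saddle points.

In the present paper we pass from particular families to all minimal tori
in all spheres and find the complete set of values of $j.$

\begin{Theorem}
Let $j\geqslant1.$ The torus carries an extremal metric for
$\Lambda_j(\mathbb{T}^2,g)$ if and only if $j\ne2.$ More precisely, the
following statements hold.
\begin{enumerate}
\item Every $j\ne2$ is equal to $N(2)$ for some minimal immersion
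$\mathbb{T}^2\longrightarrow\mathbb{S}^4.$
\item For every $n$ and every minimal immersion
$\mathbb{T}^2\longrightarrow\mathbb{S}^n$ we have $N(2)\ne2.$ Thus the
induced metric satisfies $\lambda_2<2$ unless it is the square or the
equilateral flat metric.
\item No metric on $\mathbb{T}^2$ is critical for $\Lambda_2.$
\end{enumerate}
\end{Theorem}

The new statements are (2) and (3). They involve no assumption on symmetry,
embeddedness, codimension or multiplicity. Statement (1) only collects known
surfaces, and we include its short verification for completeness.

We do not obtain the full analogue for the Klein bottle. The surfaces
$\tau_{m,1}$ with even $m,$ $\tau_{2,k}$ with odd $k\geqslant3$ and
$\tilde\tau_{r,r-2}$ with odd $r\geqslant3$ give there $j=2m,$ $j=2k$ and
$j=r-2,$ see~\cite{Penskoi1,Lapointe}. This covers all $j\ne2.$ Our argument
uses orientability, and the case $j=2$ on the Klein bottle remains open.

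Statement (2) is proved by counting test maps. If $N(2)=2,$ the quadratic form
of $\Delta-2$ on $\mathbb{R}^{n+1}$-valued maps has index $2n+2.$ Such a
count was used by Karpukhin~\cite{Karpukhin2} to compare $N(2)$ with the
energy index. We construct $2n+3$ non-positive directions. Besides an
infinitesimal translation of the torus, they form two families. The first one
extends the conformal fields of Simons~\cite{Simons} by means of conjugate
functions, which are familiar from the non-local conservation laws of the
sigma model~\cite{Luscher-Pohlmeyer}. The second one comes from linearizing
the double Moutard transformation~\cite{Taimanov-Tsarev}, a transformation
recently applied to multiplicity bounds in~\cite{CLZ}. The key point is that
an even value of $N(2)$ forces the existence of eigenfunctions for which the
second family has the required sign.

\section{Minimal tori in a sphere and a Schr\"odinger operator}

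We use the following results of El~Soufi and Ilias. Parts (a) and (b)
are~\cite[Theorem~3.1]{ElSoufi-Ilias2} combined with Takahashi's theorem,
see also~\cite[Section~1]{Penskoi1}. Part (c) is proved
in~\cite{ElSoufi-Ilias1}.

\begin{Proposition}\label{ESI}
{\rm(a)} A metric induced on a closed surface by a minimal immersion into a
unit sphere is extremal for $\Lambda_{N(2)}.$

{\rm(b)} A metric critical for $\Lambda_j$ and normalized by $\lambda_j=2$ is
induced by a minimal immersion into a unit sphere.

{\rm(c)} If a minimal torus in a unit sphere has $\lambda_1=2,$ then its metric
is the square or the equilateral flat metric.
\end{Proposition}

In Sections 1--5 we fix a minimal immersion
$$
u=(u_0,\dots,u_n):\mathbb{T}^2=\mathbb{R}^2/\Gamma\longrightarrow
\mathbb{S}^n\subset\mathbb{R}^{n+1}.
$$
We may assume that its components are linearly independent, that the
coordinates $z=(x,y)$ are conformal, and that the lattice $\Gamma$ has
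covolume $1.$ Periodic means $\Gamma$-periodic, and integrals without a
specified domain are taken over $\mathbb{T}^2,$ with respect to $dx\,dy$ for
functions. Put
$$
V=|u_x|^2+|u_y|^2,\qquad L=-\nabla^2-V,\qquad
\nabla^2=\partial_x^2+\partial_y^2.
$$
The induced metric is $\frac V2(dx^2+dy^2),$ so that $L=\frac V2(\Delta-2).$
Therefore $Lu=0,$ and $L$ has exactly $N=N(2)$ negative eigenvalues on
$\mathbb{T}^2.$ For maps $F,F':\mathbb{T}^2\longrightarrow\mathbb{R}^{n+1}$
we write
$$
Q(F,F')=\int\langle LF,F'\rangle,\qquad Q(F)=Q(F,F).
$$

\begin{Proposition}\label{count}
Let smooth maps $F_\xi:\mathbb{T}^2\longrightarrow\mathbb{R}^{n+1}$ depend
linearly on a vector $\xi$ in a space of dimension $d.$ Suppose that
$Q(F_\xi)\leqslant0$ and $LF_\xi\ne0$ for all $\xi\ne0.$ Then
$d\leqslant(n+1)N.$
\end{Proposition}

\noindent{\bf Proof.} Otherwise, for some $\xi\ne0$ all components of $F_\xi$
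are orthogonal to the eigenfunctions of $L$ with negative eigenvalues. Then
$Q(F_\xi)\leqslant0$ implies $LF_\xi=0.$ $\Box$

\section{Conjugate functions and their periods}

By a \emph{solution} we mean a function on $\mathbb{R}^2,$ not necessarily
periodic, that is annihilated by $L.$ Solutions are real except in Section~5.
Let $*dx=dy,$ $*dy=-dx$ and $\{f,h\}=f_xh_y-f_yh_x.$ For two solutions $f,h$
the form
$$
\beta(f,h)=f*dh-h*df
$$
is closed. We denote by $W(f,h)$ any of its primitives on $\mathbb{R}^2.$ Since
$*\beta(f,h)=h\,df-f\,dh,$ we have
\begin{equation}\label{laplace-W}
\nabla^2W(f,h)=-2\{f,h\}.
\end{equation}
This notation is applied to $u$ componentwise.

\begin{Proposition}\label{identities}
Let $f,h,\psi$ be solutions. Then
\begin{equation}\label{Moutard}
L\bigl(fW(h,\psi)-hW(f,\psi)\bigr)=-4\{f,h\}\psi.
\end{equation}
If $Z=W(\psi,u),$ then $\rho=\langle Z,u\rangle$ is a solution, and
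\begin{gather}
\langle Z,du\rangle=d\rho+*d\psi,\label{tangent-part}\\
d\bigl(\psi^2+|Z|^2\bigr)=2\beta(\psi,\rho).\label{conservation}
\end{gather}
\end{Proposition}

\noindent{\bf Proof.} Using $Lf=0$ and~\eqref{laplace-W} we find
$$
L(fW(h,\psi))=2h\{f,\psi\}-2\psi\{f,h\}+2f\{h,\psi\}.
$$
Antisymmetrization in $f$ and $h$ gives~\eqref{Moutard}.

Next, $Z_x=\psi_yu-\psi u_y$ and $Z_y=\psi u_x-\psi_xu.$ Hence
$\langle dZ,u\rangle=-*d\psi,$ which is equivalent to~\eqref{tangent-part}, and
$\langle Z_x,u_x\rangle+\langle Z_y,u_y\rangle=0.$ Also
$\langle\nabla^2Z,u\rangle=0$ by~\eqref{laplace-W}. It follows that
$\nabla^2\rho=\langle Z,\nabla^2u\rangle=-V\rho.$ Finally,
by~\eqref{tangent-part},
$$
\langle Z,dZ\rangle=\psi(*d\rho-d\psi)-\rho*d\psi=\beta(\psi,\rho)-\psi\,d\psi.
\qquad\Box
$$

Let $\mathcal{E}$ be the space of periodic solutions. For
$f,h\in\mathcal{E}$ define the \emph{period vector} $p(f,h)\in\mathbb{R}^2$ by
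the condition that $W(f,h)-p(f,h)\cdot z$ is periodic. For vectors in
$\mathbb{R}^2$ let $c\wedge c'=c_1c_2'-c_2c_1',$ and let $\partial_c$ be the
derivative along $c.$ The integral of the wedge product of two closed periodic
$1$-forms is the wedge product of their period vectors. In particular,
\begin{equation}\label{flux}
c\wedge p(f,h)=\int d(c\cdot z)\wedge\beta(f,h)=2\int f\,\partial_ch.
\end{equation}

\begin{Proposition}\label{bilinear}
For all $f,h\in\mathcal{E}$ we have
$\sum\limits_{a=0}^np(u_a,f)\wedge p(u_a,h)=0.$
\end{Proposition}

\noindent{\bf Proof.} The equality $|u|=1$ gives
$\sum_a\beta(u_a,f)\wedge\beta(u_a,h)=df\wedge dh,$ and the integral of this
form is zero. $\Box$

For a vector $v$ put $u_v=\sum_av_au_a.$ When $f$ and $h$ are components of $u,$
Proposition~\ref{bilinear} says that the two skew-symmetric matrices formed by
the components of $p(u_a,u_b)$ commute. Hence there is an orthogonal
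decomposition
\begin{equation}\label{planes}
\mathbb{R}^{n+1}=P_0\oplus P_1\oplus\dots\oplus P_m
\end{equation}
with the following properties. If $v\in P_0,$ then $p(u_v,u_w)=0$ for all $w.$
Each $P_j,$ $j\geqslant1,$ is a plane, and
\begin{equation}\label{plane-periods}
p(u_v,u_w)=\langle I_jv,w\rangle\,c_j,\qquad v\in P_j,\quad w\in\mathbb{R}^{n+1},
\end{equation}
where $I_j$ is a rotation of $P_j$ through a right angle and
$c_j\in\mathbb{R}^2\setminus\{0\}.$ The case $m=0$ is allowed.

We need two kinds of subspaces of $\mathcal{E},$ namely
\begin{gather*}
\mathcal{E}_0=\{\omega\in\mathcal{E}\,|\,p(\omega,u_a)=0\mbox{ for all }a\},\\
\mathcal{K}_c=\{\omega\in\mathcal{E}\,|\,p(\omega,f)\mbox{ is a multiple of $c$
for all }f\in\mathcal{E}\},\qquad c\ne0.
\end{gather*}
By~\eqref{flux}, $\omega\in\mathcal{K}_c$ means that $\partial_c\omega$ is
$L^2$-orthogonal to $\mathcal{E}.$ Since $u_v\in\mathcal{E}_0$ for $v\in P_0,$
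\begin{equation}\label{dim-E0}
\dim\mathcal{E}_0\geqslant\dim P_0=n+1-2m.
\end{equation}

\begin{Proposition}\label{generic}
We have $\mathcal{K}_c\subset\mathcal{E}_0$ for all $c$ outside finitely many
lines through the origin.
\end{Proposition}

\noindent{\bf Proof.} The space $\mathcal{K}_c$ is the kernel of the
skew-symmetric form $c\wedge p,$ which is linear in $c.$ Outside finitely many
lines this form has constant rank, and $\mathcal{K}_c$ is continuous in $c.$ Take
such a vector $c$ and $\omega\in\mathcal{K}_c.$ Choose $c'\to c$ with
$c\wedge c'\ne0$ and $\omega'\in\mathcal{K}_{c'}$ with $\omega'\to\omega.$ Write
$p(u_a,\omega)=t_ac$ and $p(u_a,\omega')=t_a'c'.$ Proposition~\ref{bilinear} gives
$\sum_at_at_a'=0,$ and in the limit $\sum_at_a^2=0.$ $\Box$

\section{Exponentially growing solutions and the parity of $N(2)$}

In this section $\ell(z)=c\cdot z.$

\begin{Proposition}\label{even}
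Let $|c|=1$ and $s>0.$ Let $\mathcal{S}$ be the space of real solutions of the
form $e^{s\ell}\sum_i\ell^if_i,$ where the sum is finite and the functions $f_i$
are periodic. If $\mathcal{S}$ is finite-dimensional, then its dimension is even.
\end{Proposition}

\noindent{\bf Proof.} Let $\psi\in\mathcal{S}.$ The closed form $\beta(\psi,u)$
decays exponentially as $\ell\to-\infty,$ so it has the primitive
$$
Z(z)=\int_{-\infty}^0\beta(\psi,u)_{z+tc}(c)\,dt.
$$
This primitive is again $e^{s\ell}$ times a polynomial in $\ell$ with periodic
coefficients. By Proposition~\ref{identities}, the formula
$R\psi=\langle Z,u\rangle$ defines a linear operator on $\mathcal{S}.$ If $R\psi$
is a real multiple of $\psi,$ then $\psi^2+|Z|^2$ is constant
by~\eqref{conservation}. It tends to zero as $\ell\to-\infty,$ hence $\psi=0.$
Thus $R$ is a real operator without real eigenvalues. $\Box$

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb{T}^2)$ onto $\mathcal{E}.$
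Let $G$ be equal to $L^{-1}$ on $\mathcal{E}^\perp$ and to zero on $\mathcal{E}.$
We define a quadratic form on $\mathcal{E}$ by
$$
M_c(\omega)=\int\bigl(|c|^2\omega^2-4\,\partial_c\omega\;G\partial_c\omega\bigr).
$$

\begin{Proposition}\label{parity}
Suppose that $N$ is even. Then for every $c\ne0$ there exists a non-zero
$\omega\in\mathcal{K}_c\cap\mathcal{E}_0$ such that $M_c(\omega)\geqslant0.$
\end{Proposition}

\noindent{\bf Proof.} By homogeneity and compactness it suffices to consider a
dense set of unit vectors $c.$ So we assume that $c$ is parallel to a vector of
$\Gamma$ and that $\mathcal{K}_c\subset\mathcal{E}_0,$ see
Proposition~\ref{generic}. Consider on $\mathbb{T}^2$ the real operators
$$
L_s=e^{-s\ell}Le^{s\ell}=L-2s\partial_c-s^2,\qquad s>0.
$$
The operator $(1-\nabla^2)^{-1}L_s$ is a compact perturbation of the identity. If
it is invertible, let $\sgn L_s=\pm1$ be its Leray-Schauder degree, i.e. $-1$ to
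the power of the total algebraic multiplicity of its negative eigenvalues. This
sign is constant along paths of invertible operators. We compute it in three
ranges of $s.$

\emph{Large $s.$} Let
$\Gamma^*=\{\eta\,|\,\eta\cdot\Gamma\subset2\pi\mathbb{Z}\}.$ The operator $L_s+V$
multiplies $e^{i\eta\cd z}$ by
$$
|\eta|^2-s^2-2is\,c\cdot\eta,\qquad\eta\in\Gamma^*.
$$
The non-zero values of $c\cdot\eta$ are bounded away from zero, and the vectors
$\eta$ with $c\cdot\eta=0$ form a group $\mathbb{Z}\eta_0,$ $\eta_0\ne0.$ Take
$s=(l+\frac12)|\eta_0|$ with a large integer $l.$ Then all these multipliers exceed
$2\max V$ in absolute value. Hence $L_s+tV$ is invertible for
$0\leqslant t\leqslant1.$ Exactly $2l+1$ multipliers are real and negative, so that
$\sgn L_s=-1.$

\emph{Intermediate $s.$} By the analytic Fredholm theorem, the points $s_0$ where
$L_{s_0}$ is not invertible are isolated. Near such a point the Lyapunov-Schmidt
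reduction gives a real analytic matrix function $H(s)$ such that $\sgn L_s$ is a
fixed sign times $\sgn\det H(s).$ The order of the zero of $\det H$ at $s_0$ is the
algebraic multiplicity of $s_0,$ i.e. the total length of a canonical system of
Jordan chains of the family $L_s,$ see~\cite{Gohberg-Sigal}. Periodic functions
$f_0,\dots,f_d$ form a Jordan chain precisely when
$e^{s_0\ell}\sum_i\frac{\ell^i}{i!}f_{d-i}$ is a solution. So this order is the
dimension of the space $\mathcal{S}$ from Proposition~\ref{even}. It is even for
$s_0>0,$ and the sign does not change at $s_0.$ We conclude that $\sgn L_s=-1$ for
all small $s>0.$

\emph{Small $s.$} At $s_0=0$ we take for $H(s)$ the Schur complement of $L_s$ on
$\mathcal{E},$
$$
H(s)=-2s\,\Pi\partial_c\Pi-s^2\bigl(\Pi+4\,\Pi\partial_cG\partial_c\Pi\bigr)+O(s^3).
$$
The fixed sign is now that of $L+\Pi,$ which is $(-1)^N=1.$ Hence $\det H(s)<0$ for
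small $s>0.$ The coefficient of $s$ is skew-symmetric with kernel $\mathcal{K}_c.$
Its determinant $D$ on the orthogonal complement of $\mathcal{K}_c$ in
$\mathcal{E}$ is therefore positive. The quadratic form of the coefficient of $s^2$
is $-M_c.$ It follows that
$$
\det H(s)=s^{\dim\mathcal{E}+\dim\mathcal{K}_c}
\Bigl(D\det\bigl(-M_c|_{\mathcal{K}_c}\bigr)+O(s)\Bigr),
$$
where a determinant on the zero space is $1.$ Thus $\mathcal{K}_c\ne0,$ and $M_c$ is
not negative definite on $\mathcal{K}_c.$ $\Box$

\section{Two families of test maps}

Let $\mathcal{P}$ be the space of pairs $(\psi,Z)$ with $\psi\in\mathcal{E}_0$ and
$dZ=\beta(\psi,u).$ The map $Z$ is periodic and is determined by $\psi$ up to a
constant vector. Hence
\begin{equation}\label{dim-P}
\dim\mathcal{P}=n+1+\dim\mathcal{E}_0.
\end{equation}

\begin{Proposition}\label{first-family}
For every non-zero pair $(\psi,Z)\in\mathcal{P}$ the map
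$X=Z-\langle Z,u\rangle u$ satisfies $Q(X)<0.$
\end{Proposition}

\noindent{\bf Proof.} Write $Z=\rho u+Z^\top+Z^\perp,$ where $Z^\top$ is tangent to
the surface and $Z^\perp$ is normal to it in $\mathbb{S}^n.$ Since $u$ is conformal,
formula~\eqref{tangent-part} gives
$$
VZ^\top=2(\rho_xu_x+\rho_yu_y)+2\{\psi,u\}.
$$
From~\eqref{laplace-W} and $L\rho=0,$ $Lu=0$ we get
$$
LZ=2\{\psi,u\}-VZ,\qquad L(\rho u)=V\rho u-2(\rho_xu_x+\rho_yu_y).
$$
Consequently $LX=-VZ^\perp-2V\rho u,$ and
$$
Q(X)=-\int V|Z^\perp|^2.
$$

Suppose that $Z^\perp\equiv0.$ The normal part of $dZ=\beta(\psi,u)$ vanishes, so
the second fundamental form $B$ satisfies $B(Z^\top,\cdot)=0.$ As $B$ is trace-free,
it vanishes wherever $Z^\top\ne0.$ If this open set were non-empty, then by
analyticity $u$ would immerse the torus into a great two-dimensional sphere, which
is impossible. Hence $Z=\rho u.$ The tangential part of $dZ=\beta(\psi,u)$ now gives
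$\rho u_x=-\psi u_y.$ Therefore $\rho=\psi=0,$ and the pair is zero. $\Box$

To construct the second family, we assume until the end of Section~5 that $N$ is
even. For each vector $c_j$ in~\eqref{plane-periods}, Proposition~\ref{parity}
provides a non-zero function
$$
\omega_j\in\mathcal{K}_{c_j}\cap\mathcal{E}_0,\qquad M_{c_j}(\omega_j)\geqslant0.
$$
We take $\omega_i=\omega_j$ whenever $c_i$ and $c_j$ are parallel. Then
\begin{equation}\label{mutual}
p(\omega_i,\omega_j)=0\quad\mbox{for all }i,j,
\end{equation}
because this vector is a multiple of both $c_i$ and $c_j.$ Put
$$
\ell_j=c_j\cdot z,\qquad\hat\omega_j=\ell_j\omega_j+2G\partial_{c_j}\omega_j.
$$
Since $L(\ell_j\omega_j)=-2\partial_{c_j}\omega_j$ is orthogonal to $\mathcal{E},$
the function $\hat\omega_j$ is a solution. For $v\in P_j,$ $j\geqslant1,$ define
$$
F_v=\omega_jW(u_v,u)-u_vW(\omega_j,u)-\hat\omega_j\,I_jv,
$$
where the primitives vanish at $z=0.$ The maps $W(\omega_j,u)$ and
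$W(u_v,u)-\ell_jI_jv$ are periodic, and hence so is $F_v.$ By~\eqref{Moutard},
\begin{equation}\label{LF}
LF_v=-4\{\omega_j,u_v\}\,u.
\end{equation}

\begin{Proposition}\label{second-family}
If $v\in P_j$ and $w\in P_i,$ where $i,j\geqslant1,$ then
$$
Q(F_v,F_w)=-\langle v,w\rangle\,M_{c_j}(\omega_j).
$$
\end{Proposition}

\noindent{\bf Proof.} We drop the index $j$ and put $f=\omega_i,$ $h=u_w,$
$e=u_{Iv}.$ By Proposition~\ref{identities}, the functions
$$
\hat e=\langle W(u_v,u),u\rangle,\qquad\rho=\langle W(\omega,u),u\rangle
$$
are solutions. Both $\hat e-\ell e$ and $\rho$ are periodic. Formula~\eqref{LF} for
$F_w$ gives
\begin{equation}\label{QFF}
Q(F_v,F_w)=-4\int\bigl(\omega\hat e-e\hat\omega-u_v\rho\bigr)\,df\wedge dh.
\end{equation}
We evaluate this with the help of the identity
\begin{equation}\label{four}
\begin{split}
4\psi\psi'\,df\wedge dh={}&\beta(f,\psi)\wedge\beta(h,\psi')
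+\beta(f,\psi')\wedge\beta(h,\psi)\\
&+d\bigl(\psi\psi'(f\,dh-h\,df)\bigr),
\end{split}
\end{equation}
which is checked by expanding its right-hand side.

The last term in~\eqref{QFF} contributes
$$
p(f,u_v)\wedge p(h,\rho)+p(f,\rho)\wedge p(h,u_v).
$$
Here $p(f,u_v)=0,$ while $p(f,\rho)$ and $p(h,u_v)$ are multiples of $c_i.$ So this
contribution vanishes. The function $\omega\hat e-e\hat\omega$ is periodic, hence
the exact terms coming from~\eqref{four} integrate to zero. We obtain
$$
Q(F_v,F_w)=J(e,\omega)-J(\omega,e),
$$
where
$$
J(a,b)=\int\bigl(\beta(f,a)\wedge\beta(h,\hat b)
-\beta(f,\hat a)\wedge\beta(h,b)\bigr).
$$

In both cases we can write
$$
\beta(f,a)=dA,\qquad\beta(h,b)=dC+t\,d\ell
$$
with periodic $A$ and $C.$ For $(a,b)=(e,\omega)$ this holds with $t=0,$ since
$f,\omega\in\mathcal{E}_0.$ For $(a,b)=(\omega,e)$ it holds with
$t=\langle v,w\rangle,$ by~\eqref{mutual} and~\eqref{plane-periods}. It follows that
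$$
\beta(f,\hat a)=d(\ell A)+\alpha,\qquad
\beta(h,\hat b)=d\bigl(\ell C+\tfrac t2\ell^2\bigr)+\alpha',
$$
where the forms $\alpha,\alpha'$ are closed and periodic. The integrand of $J(a,b)$
becomes
$$
d(AC)\wedge d\ell+dA\wedge\alpha'-\alpha\wedge dC+t\,d\ell\wedge\alpha,
$$
so that $J(a,b)=t\int d\ell\wedge\alpha.$ Thus $J(e,\omega)=0,$ and $J(\omega,e)=0$
if $i\ne j.$ If $i=j,$ then $f=\omega,$ and for $(a,b)=(\omega,e)$ we can take $A=0$
and $\alpha=\beta(\omega,\hat\omega).$ It remains to note that
$$
\int d\ell\wedge\beta(\omega,\hat\omega)
=\int(\omega\,\partial_c\hat\omega-\hat\omega\,\partial_c\omega)=M_c(\omega).
\qquad\Box
$$

\section{Bloch solutions and linear independence}

The numbers $M_{c_j}(\omega_j)$ may vanish. For this reason the second hypothesis
of Proposition~\ref{count} requires a separate argument.

A complex solution $\psi$ is a \emph{Bloch solution} with quasimomentum
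$k\in\mathbb{C}^2/\Gamma^*$ if $\psi(z+\gamma)=e^{ik\cdot\gamma}\psi(z)$ for all
$\gamma\in\Gamma.$ The next fact belongs to the theory of Fermi curves,
see~\cite{Krichever,FKT}. We give a short proof.

\begin{Proposition}\label{simple}
The set $S\subset\mathbb{C}^2/\Gamma^*$ of quasimomenta with two linearly
independent Bloch solutions is closed and discrete.
\end{Proposition}

\noindent{\bf Proof.} By the Lyapunov-Schmidt reduction, $S$ is locally given by
the vanishing of minors of a holomorphic matrix. So it is a closed analytic set.

Let $k=\kappa+i\tau,$ and let $\tau^\perp$ be $\tau$ rotated through a right angle.
The operator $-\nabla^2$ multiplies $e^{i(k+\eta)\cdot z},$ $\eta\in\Gamma^*,$ by a
number of absolute value
$$
|\eta+\kappa+\tau^\perp|\,|\eta+\kappa-\tau^\perp|.
$$
If $k\in S,$ then this product is at most $\max V$ for at least two vectors $\eta.$
Indeed, otherwise we could make one Fourier coefficient of a non-zero Bloch solution
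vanish, and Parseval's identity would contradict $-\nabla^2\psi=V\psi.$

One of the two factors is at least $|\tau|,$ so for such $\eta$ the other one is at
most $\max V/|\tau|.$ For large $|\tau|$ each factor can be so small for only one
$\eta.$ Therefore the distance from $2\tau^\perp$ to $\Gamma^*$ is at most
$2\max V/|\tau|.$ Thus the image of $S$ under the proper map $k\mapsto2\tau^\perp$
lies in the union of one large disc and small disjoint discs of equal radius around
the points of $\Gamma^*.$ All connected components of this union are bounded. Hence
all connected components of $S$ are compact. Since
$\mathbb{C}^2/\Gamma^*\cong(\mathbb{C}\setminus\{0\})^2,$ they are points by the
maximum principle. $\Box$

\begin{Proposition}\label{independence}
Let $v_j\in P_j,$ $1\leqslant j\leqslant m,$ and $b\in\mathbb{R}^2$ satisfy
\begin{equation}\label{relation}
\partial_bV-4\sum_{j=1}^m\{\omega_j,u_{v_j}\}=0.
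\end{equation}
Then $v_1=\dots=v_m=0.$
\end{Proposition}

\noindent{\bf Proof.} We first produce Bloch solutions from Pohlmeyer's family of
flat connections~\cite{Pohlmeyer}. The skew-symmetric matrix of $1$-forms
$\Omega=u\,du^T-du\,u^T$ satisfies $d\Omega=-2\Omega\wedge\Omega$ and $d{*\Omega}=0.$
Hence for every real $\theta$ the system
\begin{equation}\label{system}
dY=-\bigl((1-\cos\theta)\,\Omega+\sin\theta\,{*\Omega}\bigr)Y
\end{equation}
is integrable. Given a solution $Y$ of this system, put $\psi=Y^Tu$ and
$\sigma=Y^Tdu.$ Then
\begin{gather*}
d\psi=\cos\theta\,\sigma-\sin\theta\,{*\sigma},\\
d\sigma=-\sin\theta\,V\psi\,dx\wedge dy,\qquad
d{*\sigma}=-\cos\theta\,V\psi\,dx\wedge dy.
\end{gather*}
These formulae imply $L\psi=0.$

The monodromy matrices of~\eqref{system} along $\gamma\in\Gamma$ are orthogonal and
commute. Since $(*\Omega)_{ab}=\beta(u_a,u_b),$ they have the form
$$
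1-\theta A_\gamma+O(\theta^2),\qquad(A_\gamma)_{ab}=p(u_a,u_b)\cdot\gamma.
$$
Choose for each $\theta$ an orthonormal basis of $\mathbb{C}^{n+1}$ consisting of
their common eigenvectors. Along some sequence $\theta\to0,$ $\theta\ne0,$ these
bases converge to an orthonormal basis of common eigenvectors of the matrices
$A_\gamma.$ By~\eqref{plane-periods}, those limit vectors that are not annihilated by
all $A_\gamma$ span the complexification of $P_1\oplus\dots\oplus P_m.$

Let $w$ be one of them, and fix $\gamma$ with $A_\gamma w=\mu w,$ $\mu\ne0.$ Taking
the eigenvectors converging to $w$ as initial values in~\eqref{system}, we obtain
Bloch solutions $\psi_\theta$ with quasimomenta $k_\theta$ such that
$$
\psi_\theta\to u_w\mbox{ in }C^1_{\mathrm{loc}},\qquad k_\theta\to0,\qquad
e^{ik_\theta\cdot\gamma}=1-\theta\mu+o(\theta).
$$
In particular, for small $\theta$ we have $k_\theta\ne0,$ and $k_\theta\notin S$ by
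Proposition~\ref{simple}. For $f\in\mathcal{E}$ choose the primitive
$$
W(f,\psi_\theta)(z)=\frac1{e^{ik_\theta\cdot\gamma}-1}
\int_z^{z+\gamma}\beta(f,\psi_\theta).
$$
It has the same multipliers as $\psi_\theta,$ and
$\theta W(f,\psi_\theta)\to-\mu^{-1}p(f,u_w)\cdot\gamma.$ This limit is $0$ for
$f=\omega_j$ and $-v_j^Tw$ for $f=u_{v_j}.$

Now consider the function
$$
\Psi_\theta=\partial_b\psi_\theta+\sum_{j=1}^m
\bigl(\omega_jW(u_{v_j},\psi_\theta)-u_{v_j}W(\omega_j,\psi_\theta)\bigr).
$$
We have $L\partial_b\psi_\theta=(\partial_bV)\psi_\theta.$ Together
with~\eqref{Moutard} and~\eqref{relation}, this shows that $\Psi_\theta$ is a Bloch
solution with quasimomentum $k_\theta.$ So it is a multiple of $\psi_\theta.$
Consequently
$$
\lim_{\theta\to0}\theta\Psi_\theta=-\sum_{j=1}^m(v_j^Tw)\,\omega_j
$$
is a multiple of $u_w.$ This limit belongs to $\mathcal{E}_0\otimes\mathbb{C},$
whereas $u_w$ does not, because $A_\gamma w\ne0.$ Hence
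$\sum_j(v_j^Tw)\,\omega_j=0.$ By linearity the same holds for all
$w\in P_1\oplus\dots\oplus P_m.$ Taking $w=v_j$ we get $|v_j|^2\omega_j=0.$ $\Box$

\section{Proof of the Theorem}

\subsection{Case $j\ne2$}

In this subsection we do not normalize the covolume of $\Gamma.$ For $j=2r-1$ take
the $r$-fold cover of the Clifford torus,
$$
u=\tfrac1{\sqrt2}(e^{ix},e^{iy}),\qquad\Gamma=2\pi r\mathbb{Z}\times2\pi\mathbb{Z}.
$$
Here $V=1,$ and the eigenvalues of $L$ are $l^2/r^2+q^2-1,$ $l,q\in\mathbb{Z}.$
Exactly $2r-1$ of them are negative.

For $j=2r,$ $r\geqslant2,$ we use surfaces of the type studied
in~\cite{Lapointe,Penskoi3}. Consider the Jacobi elliptic functions with modulus
$k=1/r$ and real period $4K,$ and put
$$
u=\tfrac1{\sqrt2}\bigl(\sqrt{1+k^2}\,\sn y,\;e^{ikx}\cn y,\;e^{ix}\dn y\bigr),
\qquad\Gamma=2\pi r\mathbb{Z}\times4K\mathbb{Z}.
$$
The functions $\dn,$ $\cn,$ $\sn$ are eigenfunctions of the Lam\'e operator
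$-\partial_y^2+2k^2\sn^2y$ with eigenvalues
$$
h_0=k^2,\qquad h_1=1,\qquad h_2=1+k^2.
$$
They have $0,$ $2$ and $2$ zeroes on $[0,4K).$ By Sturm's oscillation theory these
are the three lowest among the $4K$-periodic eigenvalues $h_i.$

Let $V=1+k^2-2k^2\sn^2y>0.$ We have $|u|=1$ and $-\nabla^2u=Vu,$ which implies
$|u_x|^2+|u_y|^2=V.$ Moreover, $|u_x|^2=V/2$ and $\langle u_x,u_y\rangle=0.$ Thus $u$
is a conformal minimal immersion into $\mathbb{S}^4.$ The eigenvalues of $L$ are
$$
k^2l^2+h_i-1-k^2,\qquad l\in\mathbb{Z},\quad i\geqslant0.
$$
They are negative exactly for $i=0,$ $|l|<r$ and for $i=1,$ $l=0.$ Hence $N(2)=2r.$
This proves statement (1), and Proposition~\ref{ESI}(a) gives extremal metrics for
all $j\ne2.$

\subsection{Minimal tori with $N(2)=2$}

Suppose that a minimal immersion $u$ has $N=2.$ Then $V$ is not constant. Indeed,
for constant $V$ the number $N=\#\{\eta\in\Gamma^*\,|\,|\eta|^2<V\}$ is odd. Fix
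$b\in\mathbb{R}^2$ with $\partial_bV\not\equiv0.$

Since $N$ is even, both families of Section~4 are available. For
$$
\xi=\bigl((\psi,Z),v_1,\dots,v_m,t\bigr)\in
\mathcal{P}\oplus P_1\oplus\dots\oplus P_m\oplus\mathbb{R}
$$
put
$$
F_\xi=X+\sum_{j=1}^mF_{v_j}+t\,\partial_bu,\qquad X=Z-\langle Z,u\rangle u.
$$
The maps $X$ and $\partial_bu$ are pointwise orthogonal to $u.$ The maps $LF_{v_j}$
and $L\partial_bu=(\partial_bV)u$ are pointwise parallel to $u.$ Hence the cross
terms between the three summands of $F_\xi$ vanish, and so does $Q(\partial_bu).$
Propositions~\ref{first-family} and~\ref{second-family} give
$$
Q(F_\xi)=Q(X)-\sum_{j=1}^m|v_j|^2M_{c_j}(\omega_j)\leqslant0.
$$

Assume that $LF_\xi=0.$ Then $Q(X)=0,$ and $(\psi,Z)=0$ by
Proposition~\ref{first-family}. By~\eqref{LF}, the equation $LF_\xi=0$ reduces to
$$
t\,\partial_bV-4\sum_{j=1}^m\{\omega_j,u_{v_j}\}=0.
$$
Proposition~\ref{independence} shows that all $v_j$ vanish, and then $t=0.$ So
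$\xi=0,$ and Proposition~\ref{count} applies. Together with~\eqref{dim-P}
and~\eqref{dim-E0} it yields
$$
2(n+1)\geqslant(n+1+\dim\mathcal{E}_0)+2m+1\geqslant2(n+1)+1.
$$
This contradiction proves that $N(2)\ne2.$ If $N(2)=1,$ the metric is square or
equilateral by Proposition~\ref{ESI}(c). In all other cases $N(2)\geqslant3,$ i.e.
$\lambda_2<2.$ This proves statement (2).

\subsection{Case $j=2$}

Let $g$ be critical for $\Lambda_2$ and normalized by $\lambda_2=2.$ By
Proposition~\ref{ESI}(b) and statement (2), it is the square or the equilateral flat
metric. We show that neither of them is critical for $\Lambda_2.$

In Euclidean coordinates of $g,$ the eigenspace of $\lambda_1=2$ is spanned by the
functions $\cos(\eta_i\cdot z)$ and $\sin(\eta_i\cdot z),$ $1\leqslant i\leqslant r,$
where $r=2$ or $r=3.$ The tensors $\eta_i\otimes\eta_i$ are linearly independent, and
their sum is a multiple of the identity. Hence there is an analytic family of flat
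metrics $g_t'$ of constant area, with $g_0'=g,$ along which $|\eta_1|^2$ has
derivative $1-r$ at $t=0$ and the other $|\eta_i|^2$ have derivative $1.$ The metrics
$$
g_t=\bigl(1+tr\cos(2\eta_1\cdot z)\bigr)\,g_t'
$$
also have constant area.

By first order perturbation theory~\cite{Berger}, the derivatives of the $2r$
analytic eigenvalue branches starting at $2$ are the eigenvalues of a quadratic form
on the eigenspace. This form is linear in the variation of the metric, and the
conformal factor contributes
$$
f\mapsto-2r\int\cos(2\eta_1\cdot z)f^2\,d\Area_g.
$$
The only way to write $2\eta_1$ as a sum of two of the vectors $\pm\eta_i$ is
$\eta_1+\eta_1.$ So this contribution is diagonal in our basis, with entries $-r$ for
$\cos(\eta_1\cdot z),$ $r$ for $\sin(\eta_1\cdot z)$ and $0$ otherwise. In total, one
branch has derivative $1-2r$ and the remaining $2r-1\geqslant3$ branches have
derivative $1.$ For small $t$ of either sign, $\lambda_2(\mathbb{T}^2,g_t)$ lies on
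one of the latter branches. Both one-sided derivatives of $\Lambda_2$ are therefore
positive, and $g$ is not critical. This proves statement (3) and the Theorem. $\Box$

\end{document}
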